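\documentclass[letter,12pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Leading saddles of the KdV generalized partition function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We study which KdV-charged black holes in AdS$_3$ dominate the KdV Generalized Gibbs Ensemble at large central charge. If the highest charge in the ensemble is $Q_{2n+1}$, the saddles are finite-zone potentials with up to $n$ zones. We prove that, at any temperature, every saddle with more than $\lceil n/2\rceil$ zones has a negative mode. Conversely, every $g$-zone black hole has the least free energy among all black holes in an explicit ensemble with $n=2g$, so the bound is sharp for even $n$. In particular, two-cut solutions never dominate when only $\mu_1,\mu_3,\mu_5$ are turned on. We also find a necessary and sufficient condition for the BTZ black hole to dominate at high temperature.}

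\begin{document}
\maketitle

\section{Introduction}

Every two-dimensional conformal field theory has infinitely many commuting local charges, the quantum KdV charges \cite{BLZ}. Because of them, a 2d CFT driven out of equilibrium is expected to relax to a Generalized Gibbs Ensemble \cite{Cardy}. The first calculations of the corresponding partition function $\mathcal Z$ at large central charge $c$ expanded around the BTZ black hole \cite{deBoer,Maloney,GGE2}.

Dymarsky and Sugishita \cite{DS} showed that this is not always the right starting point. Using the boundary conditions of \cite{Perez}, they constructed black holes labeled by a periodic function $u(\varphi)$, with free energy
\begin{equation}\label{F}
\mathcal F=\frac{c}{12}F,\qquad F[u]=\Hc[u]-4\pi\sqrt{u_0},\qquad \Hc=\sum_{k=0}^n\mu_{2k+1}Q_{2k+1},\quad \mu_{2n+1}>0 .
\end{equation}
Here $Q_{2k+1}$ are the classical KdV charges, $u_0$ is the invariant of the Virasoro co-adjoint orbit of $u$, and the temperature is absorbed into $\mu_{2k+1}$. The saddles are potentials with $g\le n$ forbidden zones, or cuts. For $n=2$ they found a one-cut saddle whose free energy is below those of BTZ and thermal AdS, but could not tell whether it is beaten by a two-cut one. They posed two general questions: which $u$ is the leading saddle for a given $\Hc$, and for which $\Hc$ is a given $u$ the leading saddle?

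Later work has been mostly perturbative. Small fluctuations around constant $u$ were analyzed in \cite{GETH,DKPS}. For $n=2$, Chen, Dymarsky, Tian and Wang \cite{Chen} compared BTZ with the nearby one-cut solutions. To our knowledge no non-constant black hole has been shown to be the leading saddle, and the role of multi-cut solutions has remained open.

We follow the prescription of \cite{DS}, in which $\mathcal Z$ is determined by the static black holes and thermal AdS, with identical left and right sectors. The black hole of least $F$ will be called the leading black hole. The leading saddle is either this black hole or thermal AdS. We prove the following.
\begin{itemize}
\item[(A)] A leading black hole exists for every $\Hc$. Every saddle with $g>\lceil n/2\rceil$ zones has a negative mode, so the leading black hole has at most $\lceil n/2\rceil$ zones. For $n=1$ and $n=3$ the bound improves to $(n-1)/2$.
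\item[(B)] Every $g$-zone black hole is the leading black hole, uniquely up to isospectral deformations, for an explicit $\Hc$ with $n=2g$. It also beats thermal AdS for suitable $\Hc$ with $n=2g+1$. For even $n$ the largest number of zones of a leading saddle is exactly $n/2$.
\item[(C)] BTZ is the leading saddle at high temperature if and only if one explicit polynomial obeys two sign conditions. For $n=2,3$, when these fail for all BTZ saddles, the leading saddle is a one-cut black hole.
\end{itemize}

Related variational problems are known in other contexts. Finite-zone extremals and their stability were studied for Peierls chains in \cite{BDK,DK}. For $n=2$ the substitution $u=w^2+2w'$ turns \eqref{F} into the Ginzburg--Landau functional of the massive Gross--Neveu model, whose phases in infinite volume were found in \cite{STU} using an elliptic ansatz. On a circle the wave numbers are quantized, and the infinite-volume reasoning does not bound the number of zones. The main new ingredient is an identity, \eqref{key} below, which relates the second variation along the open zones to that along the closed ones. Our other tools are adapted from earlier work: period-preserving deformations \cite{GS}, squared eigenfunctions as normal modes \cite{ND}, and trace formulas arranged to have positive terms \cite{KS,Laurens}.

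Section \ref{sec:prelim} collects mathematical preliminaries. In section \ref{sec:BH} we describe the black holes and calculate the second variation of their free energy. Statements (A), (B) and (C) are proved in sections \ref{sec:unstable}, \ref{sec:dominance} and \ref{sec:Z}, with the existence part of (A) deferred to the Appendix. Section \ref{sec:disc} lists open questions.

\section{Mathematical preliminaries}\label{sec:prelim}

The facts stated in the first two subsections are standard, see \cite{NMPZ,Marchenko}. The remaining two subsections contain full derivations.

\subsection{Quasi-momentum}

Let $u$ be smooth and $2\pi$-periodic, and let $\av{\cdot}$ be the average over the circle. We consider
\begin{equation}\label{Hill}
-4\psi''+u\psi=z\psi ,
\end{equation}
so that $z=4\lambda$ in the notation of \cite{DS}. We will also use $s=-z$. The Floquet multipliers of \eqref{Hill} are $e^{\pm\pi\kappa(z)}$, and for a constant potential $\kappa=\sqrt{u-z}$. The discriminant $\Delta=2\cosh\pi\kappa$ is an entire function of order $1/2$.

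Let $e_0$ be the bottom of the spectrum. The function $\kappa$ is analytic off $[e_0,\infty)$, continuous up to the cut, and $O(|z|^{1/2})$. On the real axis
\begin{equation}
\kappa(x+i0)=\gamma(x)-iN(x).
\end{equation}
The Lyapunov exponent $\gamma\ge0$ vanishes exactly on the spectrum. The function $N$ vanishes below $e_0$, increases strictly on the spectrum, and equals $k$ on the $k$-th forbidden zone. The widths of the zones decay faster than any power of $k$.

Off the spectrum, the suitably normalized product of the two Floquet solutions is the periodic function $G(\varphi,z)$, positive for $z<e_0$, which satisfies
\begin{gather}
\D_zG=0,\qquad \D_z\equiv u'+2(u-z)\partial-2\partial^3,\qquad (u-z)G^2+G'^2-2GG''=1,\label{G}\\
\kappa=\av{1/G},\qquad \delta\kappa=\tfrac12\av{G\,\delta u}.\label{dkappa}
\end{gather}
The KdV charges $Q_{2k+1}=\av{u^{k+1}+\dots}$ and the Gelfand--Dikii polynomials $R_k$ appear in the asymptotic expansions at $s\to+\infty$,
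\begin{equation}\label{asympt}
\kappa\sim\sqrt s+\sum_{k\ge0}\binom{1/2}{k+1}Q_{2k+1}\,s^{-k-1/2},\qquad G\sim\sum_{k\ge0}\binom{-1/2}{k}R_k\,s^{-k-1/2}.
\end{equation}
We denote the coefficient of $s^{-1}$ in such an expansion by $[\,\cdot\,]_{-1}$.

\subsection{Finite-zone solutions}

Novikov's theorem says that if $\partial R_{m+1}$ is a linear combination of $\partial R_1,\dots,\partial R_m$, then at most $m$ zones are open. A $g$-zone potential has edges $e_0<\dots<e_{2g}$, open zones $\Gamma_j=(e_{2j-1},e_{2j})$ with $1\le j\le g$, and bands $B_j=[e_{2j},e_{2j+1}]$ with $0\le j\le g$, where $e_{2g+1}=\infty$. In this case
\begin{equation}\label{fz}
G=\frac{U(\varphi,z)}{y},\qquad \frac{d\kappa}{dz}=-\frac{q}{2y},\qquad y=\prod_{i=0}^{2g}\sqrt{e_i-z},\qquad q=\av{U}=\prod_{j=1}^g(\eta_j-z).
\end{equation}
Here $U$ is a monic polynomial of degree $g$ in $s$, with one root in the closure of each $\Gamma_j$. The points $\eta_j\in\Gamma_j$ are fixed by $\int_{\Gamma_j}q\,dz/|y|=0$.

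For arbitrary edges, \eqref{fz} and $\kappa(e_0)=0$ define $\kappa$, and hence real labels $k_j=N|_{\Gamma_j}$. These edges are realized by a $g$-dimensional torus of isospectral quasi-periodic potentials, which depends smoothly on them. The potentials are $2\pi$-periodic exactly when all $k_j$ are integers. In that case each remaining positive integer $k$ labels a closed zone, the point $z_k$ inside a band where $N(z_k)=k$. The function $\Delta^2-4$ has simple zeros at $e_i$, double zeros at $z_k=k^2+O(1)$, and no others.

\subsection{Two families of deformations}

Dots will denote derivatives with respect to a deformation parameter.

\paragraph{Edge modes.} Let us move the edges keeping all $k_j$ stationary, as in \cite{GS}. Then $\dot\kappa$ is real on the zones and below $e_0$, and imaginary on the bands. Hence $y\dot\kappa$ is real on the whole real axis. It is bounded near the edges, so it is entire. Since $\dot\kappa=O(z^{-1/2})$,
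\begin{equation}\label{edge}
\dot\kappa=\frac{a(z)}{2y},\qquad \deg a\le g,\qquad \dot e_i=\frac{a(e_i)}{q(e_i)},
\end{equation}
where the last relation expresses that $\kappa(e_i)$ is stationary.

Thus the kernel of the differential of the map $(e_i)\mapsto(k_j)$ embeds into the $(g+1)$-dimensional space of polynomials $a$. The kernel has dimension at least $(2g+1)-g$, so the embedding is onto and the map has maximal rank. By the implicit function theorem, every $a$ is tangent to a smooth curve of $2\pi$-periodic $g$-zone potentials. Differentiating \eqref{edge} along this curve gives
\begin{equation}\label{edge2}
y\,\ddot\kappa=\frac{\dot a}{2}+\frac a4\sum_{i=0}^{2g}\frac{\dot e_i}{z-e_i}.
\end{equation}

\paragraph{Closed-zone modes.} Fix a closed zone $z_k$ and let $m=|U/y|_{z=z_k}>0$. By \eqref{G} and \eqref{dkappa},
\[
(u-z_k)m^2+m'^2-2mm''=-1,\qquad \av{1/m}=k.
\]
Define $\theta$ by $\theta'=1/m$. In the coordinate $\theta$ the potential $u-z_k$ becomes $-1$, so the periodic vector field $\Psi=m\cos\theta$ satisfies $\D_{z_k}\Psi=0$. We consider the straight line $u+\epsilon\Psi'$.

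Since $\D_z\Psi=2(z_k-z)\Psi'$, to first order this deformation acts on $u-z$ as the diffeomorphism generated by $\Psi/2(z_k-z)$. Under diffeomorphisms $G$ transforms as a vector field, so
\begin{equation}\label{closed}
\dot G=\frac{\Psi G'-\Psi'G}{2(z_k-z)},\qquad y\,\ddot\kappa=\frac y2\av{\Psi'\dot G}=\frac{\av{\Psi'(\Psi U'-\Psi'U)}}{4(z_k-z)}.
\end{equation}
This is a rational function of $z$. To find its residue we use $\Psi m'-\Psi'm=m\sin\theta$ and integrate by parts,
\[
\av{\Psi'm\sin\theta}=\av{\tfrac14(m^2)'\sin2\theta-m\sin^2\theta}=-\tfrac12\av m .
\]
At $z=z_k$ the function $U$ is a constant multiple of $m$, and $\av U=q$. Therefore
\begin{equation}\label{closed2}
\mathop{\rm Res}_{z=z_k}y\,\ddot\kappa=\frac{q(z_k)}{8}.
\end{equation}

\subsection{Open and closed zones}

Hadamard's factorization of $\Delta^2-4$ gives
\[
\frac{2\Delta\,\partial_z\Delta}{\Delta^2-4}=\sum_{i=0}^{2g}\frac1{z-e_i}+2\sum_{k}\frac1{z-z_k},
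\]
where the second sum runs over the closed zones. The left side vanishes at each $\eta_j$, because $d\kappa/dz$ does. If $p$ is a polynomial of degree less than $g$, then $p/q$ is a linear combination of the functions $1/(\eta_j-z)$. We obtain
\begin{equation}\label{trace}
\sum_{i=0}^{2g}\frac{p(e_i)}{q(e_i)}=-2\sum_k\frac{p(z_k)}{q(z_k)},\qquad \deg p\le g-1 .
\end{equation}

\section{Black holes and their free energy}\label{sec:BH}

\subsection{Geometry}

A potential lies on the orbit of a constant $u_0>0$ exactly when $e_0>0$, and then $\sqrt{u_0}=\kappa(0)$. We call such potentials black holes. With $f=2\pi\,\delta\Hc/\delta u$, equation \eqref{dkappa} gives $\delta F=\av{(f-2\pi G|_{z=0})\delta u}$. The saddles are thus the solutions of
\begin{equation}\label{saddle}
f=2\pi G(\varphi,0).
\end{equation}
By \eqref{G}, this is the condition of \cite{DS} that the solution is static, with $f>0$ and unit temperature. In units of the AdS radius its Euclidean metric is
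\begin{equation}\label{metric}
ds^2=\Big(fr-\frac{uf-2f''}{4r}\Big)^2d\tau^2+\Big(r+\frac u{4r}\Big)^2d\varphi^2+\frac{dr^2}{r^2},\qquad \tau\sim\tau+1 .
\end{equation}

Refs.~\cite{DS,Chen} require in addition that $g_{\varphi\varphi}$ has no zeros outside the horizon. This restricts only the coordinates, as the standard map to BTZ (cf.~\cite{Roberts}) shows. Take the solutions $\psi_\pm=\sqrt G\exp(\pm\frac12\int d\varphi/G)$ of \eqref{Hill} at $z=0$, which have unit Wronskian, and set
\[
Y_{ab}=r\,\psi_a\psi_b+\psi_a'\psi_b'/r,\qquad a,b=\pm .
\]
Then $\det Y=1$, and \eqref{metric} equals $(2\pi Y_{+-})^2d\tau^2-\det dY$. Writing $Y_{+-}=\sinh\chi$ and $Y_{\pm\pm}=e^{\pm\Theta}\cosh\chi$, we find
\[
ds^2=4\pi^2\sinh^2\!\chi\,d\tau^2+d\chi^2+\cosh^2\!\chi\,d\Theta^2,\qquad \Theta\sim\Theta+2\pi\sqrt{u_0}.
\]
At large $r$ we have $e^\chi\simeq2Gr$ and $\Theta\simeq\int d\varphi/G$, so the map is a diffeomorphism near the boundary. The geometry therefore always extends to the smooth solid torus $\chi\ge0$, and we do not impose the extra condition. If it is imposed, the negative modes found below persist for every saddle that satisfies it strictly, and (B) holds with fewer competitors.

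\subsection{Saddles and spectral curves}

We encode the chemical potentials in the function
\begin{equation}\label{W}
W=\sum_{k=0}^n\mu_{2k+1}\binom{1/2}{k+1}^{-1}s^{k-1/2}=2\mu_1s^{-1/2}-8\mu_3s^{1/2}+16\mu_5s^{3/2}+\dots
\end{equation}
By \eqref{asympt} and \eqref{dkappa}, $\Hc=[W\kappa]_{-1}$ and $2f=[WG]_{-1}$.

A saddle obeys $\D_0f=0$, which is a Novikov equation, so it has $g\le n$ zones. Let us expand
\[
\frac{sW}{y}=P+\sum_{l\ge1}t_l\,s^{-l},\qquad U=\sum_{l=0}^gU_l(\varphi)s^l ,
\]
where $P$ is a polynomial of degree $n-g$. Then $2f=P(0)U_0+\sum_{l=1}^gt_lU_l$, while \eqref{saddle} says $2f=4\pi U_0/y(0)$.

The functions $U_l$ are linearly independent. Indeed, $U=yG$ relates them to $R_0,\dots,R_g$ by an invertible triangular matrix, and a linear relation among the latter would allow at most $g-1$ zones. Hence \eqref{saddle} is equivalent to $t_1=\dots=t_g=0$ together with $y(0)P(0)=4\pi$, that is, to
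\begin{equation}\label{Omega}
\Omega\equiv\frac{yP}{s}=W+C\,s^{-3/2}+O(s^{-5/2}),\qquad y(0)P(0)=4\pi ,
\end{equation}
with some constant $C$. Conversely, a $g$-zone black hole and any polynomial with $y(0)P(0)=4\pi$ define through \eqref{Omega} a Hamiltonian for which this black hole is a saddle. From now on $P$ is written as a function of $z$. The condition $\mu_{2n+1}>0$ means that its leading coefficient has the sign $(-1)^g$.

\subsection{Second variation}

Let $u$ be a saddle and let $v$ be any other black hole, with quasi-momentum $\kappa_v$. From \eqref{asympt} and \eqref{Omega},
\begin{equation}\label{Fv}
F[v]+C=[\Omega\,\kappa_v]_{-1}-4\pi\kappa_v(0).
\end{equation}
For both families of deformations $y\ddot\kappa$ is rational, and hence so is $\Omega\ddot\kappa$. Its coefficient $[\Omega\ddot\kappa]_{-1}$ is the sum of its finite residues in $s$. The residue at $s=0$ cancels the last term of \eqref{Fv}, which leaves
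\[
\ddot F=\sum_{z_*\neq0}\mathop{\rm Res}_{z=z_*}\frac{P(z)\,y\ddot\kappa}{z}.
\]
Using \eqref{edge}, \eqref{edge2} and \eqref{closed2}, we find for the edge mode $a$ and for the closed zone $k$
\begin{equation}\label{hess}
\ddot F[a]=\frac14\sum_{i=0}^{2g}\frac{P(e_i)\,a(e_i)^2}{e_i\,q(e_i)},\qquad\qquad \ddot F_k=\frac{P(z_k)\,q(z_k)}{8z_k}.
\end{equation}
Since $u$ is a critical point, these are values of the Hessian of $F$ on smooth periodic perturbations. If one of them is negative, $u$ has a negative mode.

\section{Instability of multi-cut solutions}\label{sec:unstable}

It is instructive to start with an infinite line. There the closed zones fill the bands densely, and $\ddot F_k\ge0$ forces $P$ to alternate in sign from band to band, as $q$ does. This requires $\deg P\ge g$, or $n\ge2g$. On a circle the argument fails. A band between zones with consecutive labels contains no closed zone, and $P$ may have the wrong sign on it. For example, when $n=2$ every two-zone black hole is a saddle for $P=4\pi/y(0)$, and if $k_2=k_1+1$ all $\ddot F_k$ are positive.

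We now show that the instability then reappears among the edge modes. Suppose that $n\le2g-2$. Then $g\ge2$, so $a(z)=z$ is an allowed edge mode. By \eqref{edge} it preserves the entropy to first order. The polynomial $p=zP$ has degree $n-g+1\le g-1$, so we may apply \eqref{trace} to it:
\begin{equation}\label{key}
\ddot F[a=z]=-\frac12\sum_k\frac{z_kP(z_k)}{q(z_k)}=-\sum_k\frac{4z_k^2}{q(z_k)^2}\,\ddot F_k .
\end{equation}
Only finitely many $\ddot F_k$ vanish, because $P$ is a nonzero polynomial. So either some $\ddot F_k$ is negative, or $\ddot F[a=z]$ is. We conclude that \emph{a saddle without negative modes has $n\ge2g-1$, or equivalently $g\le\lceil n/2\rceil$.}

The borderline case $n=2g-1$ can be excluded for $g\le2$. If $n=g=1$, then $P$ is a negative constant, in contradiction with \eqref{Omega}. This recovers the absence of one-cut saddles found in \cite{DS}.

If $n=3$ and $g=2$, then $P$ is a positive multiple of $z+b$ with $b>0$. Assume that all $\ddot F_k\ge0$. Then all $q(z_k)>0$, and \eqref{trace} with $p=1$ gives $\sum_i1/q(e_i)<0$. Take
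\[
a=(z-e_0)(\xi-z),\qquad \Phi=Pa^2/z,\qquad \xi\ge e_4 .
\]
The function $\log\Phi$ is concave on $(e_0,\xi)$, because $z^{-2}<2(z-e_0)^{-2}$ there. The ratio $\Phi(e_3)/\Phi(e_2)$ exceeds one for large $\xi$, because $(z+b)(z-e_0)^2/z$ is increasing. We choose $\xi=e_4$ if the ratio is at least one there, and otherwise choose $\xi>e_4$ to make it equal to one.

In both cases log-concavity gives $\Phi(e_i)\le\Phi(e_2)$ at $i=0,1,4$, where $q>0$. At $i=2,3$, where $q<0$, we have $\Phi(e_i)\ge\Phi(e_2)$. Hence
\[
4\ddot F[a]=\sum_i\frac{\Phi(e_i)}{q(e_i)}\le\Phi(e_2)\sum_i\frac1{q(e_i)}<0 .
\]

The Appendix shows that the minimum of $F$ is attained at a smooth saddle. This saddle has no negative modes, which completes the proof of (A).

\section{Dominance of multi-cut solutions}\label{sec:dominance}

\subsection{Sum rule}

To compare a saddle $u$ with distant configurations we rewrite \eqref{Fv} as an integral. Let $\Gamma_0=(0,e_0)$ and $k_0=0$, and define
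\[
\rho(x)=(-1)^j\,\frac{|y(x)|\,P(x)}{x},\qquad x\in\Gamma_j\cup B_j .
\]
Just above the real axis, $\Omega=i\rho$ on the bands and $\Omega=-\rho$ on the zones. So for any smooth black hole $v$, the imaginary part of $\Omega\kappa_v$ is $\rho\gamma_v$ on the bands of $u$ and $\rho N_v$ on its zones. It vanishes near $x=0$ and for $x<0$, and it decays rapidly. The difference
\[
\Omega\kappa_v-\frac{4\pi\kappa_v(0)}{s}-\frac1\pi\int_0^\infty\frac{{\rm Im}\,(\Omega\kappa_v)(x+i0)}{x+s}\,dx
\]
is entire and polynomially bounded. It is therefore a polynomial and has no $s^{-1}$ term. Together with \eqref{Fv} this gives
\begin{equation}\label{sum0}
F[v]+C=\frac1\pi\sum_{j=0}^g\left(\int_{B_j}\rho\,\gamma_v\,dx+\int_{\Gamma_j}\rho\,N_v\,dx\right).
\end{equation}
Subtracting the same formula for $v=u$, we arrive at
\begin{equation}\label{sum}
F[v]-F[u]=\frac1\pi\sum_{j=0}^g\left(\int_{B_j}\rho\,\gamma_v\,dx+\int_{\Gamma_j}\rho\,(N_v-k_j)\,dx\right).
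\end{equation}
Here $v$ need not be a saddle, or a finite-zone potential.

\subsection{An ensemble for each black hole}

Let $u$ be any $g$-zone black hole. We look for $P$ of degree at most $g$ such that
\begin{equation}\label{balance}
\int_{\Gamma_j}\frac{|y(x)|\,P(x)}{x}\,dx=0,\qquad j=1,\dots,g .
\end{equation}
These are $g$ linear conditions on $g+1$ coefficients. A nonzero solution changes sign in every $\Gamma_j$. Hence it has degree $g$, with one simple root $x_j$ in each open zone, and it is unique up to a factor. We fix the factor by $y(0)P(0)=4\pi$. The leading coefficient then has the sign $(-1)^g$, and \eqref{Omega} defines a Hamiltonian with $n=2g$ and $\mu_{2n+1}>0$,
\begin{equation}\label{mu}
\mu_{2k+1}=\binom{1/2}{k+1}\left[s^{-k-3/2}\,yP\right]_{-1}.
\end{equation}

With this choice $\rho$ is positive on $\Gamma_0$ and inside all bands, while in $\Gamma_j$ it changes sign from negative to positive at $x_j$. Using \eqref{balance} and the monotonicity of $N_v$,
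\[
\int_{\Gamma_j}\rho\,(N_v-k_j)\,dx=\int_{\Gamma_j}\rho(x)\big(N_v(x)-N_v(x_j)\big)\,dx\ge0 .
\]
Thus every term in \eqref{sum} is non-negative. All of them vanish only if $\gamma_v=0$ on the bands of $u$ and $N_v$ is constant on each $\Gamma_j$, which means that $v$ and $u$ have the same spectrum. \emph{The isospectral torus of $u$ is therefore the set of all leading black holes.} By \eqref{sum0} their free energy is $F=-C$.

It remains to compare with thermal AdS, for which $F_{\rm AdS}=\Hc[-1]$. We repeat the construction with $P=(z+b)\tilde P$, where $b>0$ and $\deg\tilde P=g$. Condition \eqref{balance} again places one root of $\tilde P$ in each open zone, and the signs of $\rho$ are unchanged. So $u$ is the leading black hole for a family of Hamiltonians $\Hc_b$ with $n=2g+1$.

As $b\to0$, the product $b\,\Hc_b$ tends to a Hamiltonian $\Hc_*$ with $\Omega=-y\hat P$, where $\hat P=\lim b\tilde P$ and $\hat P(0)>0$. This $\Omega$ has no pole at $z=0$. The derivation of \eqref{sum} then applies to $\Hc_*[v]-\Hc_*[u]$ for any potential $v$, with $\Gamma_0=(-\infty,e_0)$ and $\rho=(-1)^j|y|\hat P$. All terms are again non-negative, and for $v=-1$ the $\Gamma_0$ term is positive. Hence for small $b$
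\[
F_{\rm AdS}=\Hc_b[-1]>\Hc_b[u]>F[u] .
\]

Leading saddles with $g$ zones also exist at $n=2g$. Note that $F[u]<0$, because small positive constants have negative $F$. Replacing $u$ by $L^2u(L\varphi)$, with an integer $L$, changes \eqref{mu} to $L^{-2k-1}\mu_{2k+1}$ and $F[u]$ to $LF[u]$. At large $L$ the free energy of thermal AdS tends to zero, so the black hole wins. Together with (A), this proves (B).

\subsection{Example: one-cut solutions}

Let $\sigma_1,\sigma_2,\sigma_3$ be the elementary symmetric polynomials in $e_0,e_1,e_2$. For $n=2$ we have $P=16\mu_5(x_1-z)$, and \eqref{Omega} gives
\begin{equation}
\mu_5=\frac{\pi}{4x_1\sqrt{\sigma_3}},\qquad \mu_3=-\mu_5(2x_1+\sigma_1),\qquad \mu_1=\mu_5(4x_1\sigma_1+4\sigma_2-\sigma_1^2).
\end{equation}
As $x_1>0$ varies, this is the one-parameter family of ensembles of \cite{DS}. The given one-cut solution is the leading black hole at
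\[
x_1=\int_{e_1}^{e_2}|y|\,dx\,\Big/\int_{e_1}^{e_2}|y|\,\frac{dx}{x}.
\]

\section{KdV generalized partition function}\label{sec:Z}

For $n=2$ and $n=3$, statement (A) shows that at leading order in $c$ and at any temperature
\begin{equation}\label{Z}
-\ln\mathcal Z=\min\{\mathcal F_{\rm AdS},\ \mathcal F_{\rm BTZ},\ \mathcal F_{\text{1-cut}}\},
\end{equation}
where the minimum is over all saddles of these three types. In particular, whenever some one-cut solution beats BTZ and thermal AdS, as in the example of \cite{DS}, the leading saddle is a one-cut black hole.

We next determine, for any $n$, when BTZ dominates at high temperature. By this limit we mean $\mu_{2k+1}\to L^{-2k-1}\mu_{2k+1}$ with $L\to\infty$, where thermal AdS is subleading. After rescaling $\varphi$ we recover the original Hamiltonian on a circle of length $2\pi L$. All formulas above then hold with the labels $k$ replaced by $k/L$. Let $u=h$ be a BTZ saddle with polynomial $P$, and consider the conditions
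\begin{equation}\label{crit}
P(x)\ge0\ \ \text{for } x\ge h,\qquad J(x)\equiv\int_x^h\frac{\sqrt{h-z}}{z}\,P(z)\,dz\ge0\ \ \text{for } 0<x<h .
\end{equation}
\emph{If \eqref{crit} holds, $u=h$ is a leading black hole for every $L$. If it fails, $u=h$ is not leading for any sufficiently large $L$.}

The first claim follows from \eqref{sum}, since $\int_0^h\rho N_v\,dx=\int_0^hJ\,dN_v$. For the second, suppose first that $P<0$ somewhere above $h$. The closed zones $h+k^2/L^2$ become dense, so one of them gives a negative mode by \eqref{hess}.

Suppose instead that $J(x)<0$, and take the one-zone potential $v$ with edges $x-\epsilon,\,x,\,h$. Its label is positive, continuous in $\epsilon$, and tends to zero as the band shrinks. For large $L$ it therefore equals $1/L$ at some $\epsilon(L)\to0$. This $v$ has $\gamma_v=0$ above $h$, and $N_v$ rises from $0$ to $1/L$ on $[x-\epsilon,x]$. The sum rule gives
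\[
F[v]-F[u]=\frac{J(x)+o(1)}{\pi L}<0 .
\]
There are finitely many BTZ saddles, so together with \eqref{Z} this proves (C).

For $n=2$ the criterion is elementary. From \eqref{Omega},
\[
P=16\mu_5z^2+8(\mu_3+\mu_5h)z+\frac{4\pi}{\sqrt h}\equiv16\mu_5(z-h\zeta_-)(z-h\zeta_+).
\]
The same polynomial determines the bifurcation points of BTZ in \cite{Chen}. Conditions \eqref{crit} hold unless the roots are positive and distinct. If $0<\zeta_-<\zeta_+$, they require $\zeta_+\le1$ and $J(h\zeta_-)\ge0$. Evaluating the integral, we find that they hold exactly when $\zeta_-<1$ and
\begin{equation}\label{soliton}
\zeta_+\le\frac{2t^5}{5\left[t^3-3(1-t^2)({\rm artanh}\,t-t)\right]},\qquad t=\sqrt{1-\zeta_-}.
\end{equation}
In terms of the roots the chemical potentials are
\[
\mu_5=\frac{\pi}{4h^{5/2}\zeta_+\zeta_-},\qquad \frac{\mu_3}{\mu_5h}=-1-2\zeta_+-2\zeta_-,\qquad \frac{\mu_1}{\mu_5h^2}=8\zeta_+\zeta_-+4\zeta_++4\zeta_--1 .
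\]
BTZ thus loses dominance in one of two ways. At $\zeta_+=\zeta_-\ge1$ a zone opens at a finite wave number. When \eqref{soliton} is saturated, a soliton costs no free energy. The two boundaries meet at $\zeta_\pm=1$, and they are the counterparts of the boundaries of the crystal phase in \cite{STU}.

\section{Discussion}\label{sec:disc}

We have shown that about half of the zones allowed by the equations of motion are excluded by thermodynamic stability, on a circle of any size. For ensembles with three or four chemical potentials this reduces the calculation of $\mathcal Z$ to elliptic functions. At the same time, every finite-zone black hole dominates some ensemble with finitely many charges, so each of them represents an equilibrium state.

Some questions remain open. For odd $n\ge5$, the largest number of zones of a leading saddle is either $(n-1)/2$ or $(n+1)/2$, and we have not decided which. We have also taken the saddle point prescription of \cite{DS} as given. Time-dependent saddles and non-constant configurations on the vacuum orbit are outside it, and it would be valuable to derive the prescription from the CFT. Finally, the frequencies entering the $1/c$ corrections around a non-constant leading saddle should follow from \eqref{hess}, which would extend the results of \cite{GGE2,DKPS} beyond the BTZ phase.

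\appendix
\section{Existence of the leading black hole}

Let $v$ be a smooth black hole. Then $v=w^2+2w'$, where $w=2\psi_+'/\psi_+$ and $\av w=\kappa(0)$, so $\kappa(0)^2\le Q_1$. Equality holds only for constant $v$, which settles the case $n=0$. Below $n\ge1$.

Cauchy's formula for $\kappa/\sqrt s$, compared with \eqref{asympt}, gives
\[
\frac{\kappa}{\sqrt s}=1+\frac1\pi\int_0^\infty\frac{\gamma(x)\,dx}{\sqrt x\,(x+s)},\qquad \left|\binom{1/2}{k+1}\right|Q_{2k+1}=\frac1\pi\int_0^\infty x^{k-1/2}\gamma(x)\,dx .
\]
The charges are thus non-negative, and H\"older's inequality gives $Q_{2k+1}\le{\rm const}\cdot Q_1^{1-k/n}Q_{2n+1}^{k/n}$ for $k\le n$. Combining the case $k=1$ with $Q_1^2\le Q_3$ bounds $Q_1$, and we obtain
\[
Q_{2k+1}\le{\rm const}\cdot Q_{2n+1}^{(k+1)/(n+1)} .
\]
Hence $F$ is bounded from below, and $Q_1,\dots,Q_{2n+1}$ stay bounded along a minimizing sequence.

We use two standard facts \cite{Lax}. For $k\ge1$, $Q_{2k+1}$ is a positive multiple of $\av{(\partial^{k-1}v)^2}$ plus the average of a polynomial in lower derivatives. Bounds on $Q_3,\dots,Q_{2n+1}$ imply a bound on the Sobolev norm of $v$ in $H^{n-1}$. A subsequence therefore converges weakly in $H^{n-1}$ to some $u$. The term with the highest derivative is lower semicontinuous under this convergence, and the other terms of $\Hc$, as well as $e_0$ and $\Delta(0)$, are continuous. So $u$ has $e_0\ge0$, and $F[u]$ does not exceed the infimum. Since smooth black holes are dense in the set $\{v\in H^{n-1}:e_0\ge0\}$, the potential $u$ minimizes $F$ on this set.

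If $e_0=0$, the shift $u\to u+\epsilon$ raises $\kappa(0)$ by an amount of order $\sqrt\epsilon$, because $e_0$ is a simple zero of $\Delta-2$. It changes $\Hc$ only by $O(\epsilon)$, and so lowers $F$. Thus $e_0>0$, and $u$ satisfies \eqref{saddle} in the weak sense. The highest derivative in $f$ is $\partial^{2n-2}u$, with a nonzero constant coefficient, while $G$ is two derivatives smoother than $u$. Iterating shows that $u$ is smooth.

\end{document}
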